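\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gr}{\widetilde\nabla}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Radial behavior of Bloch mappings of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A holomorphic function $f$ in the unit disc is a Bloch function if
$(1-|z|)|f'(z)|$ is bounded, and a little Bloch function if this
quantity tends to zero as $|z|\to1$. Fatou's theorem fails for these
classes. The lacunary series $\sum z^{2^k}$ is a Bloch function which
is unbounded on almost every radius and has no finite radial limit.
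In 1989 Makarov showed that good radii are nevertheless abundant. See
\cite{Ma} and also \cite{Ro}.

\begin{thmA}[Makarov]\

(a) A Bloch function in the disc is bounded along the radii ending at
a set of Hausdorff dimension $1$.

(b) A little Bloch function in the disc has finite radial limits on a
set of Hausdorff dimension $1$.
\end{thmA}

Let $B$ be the unit ball of $\C^n$ and $S$ its boundary. A
holomorphic mapping $F\colon B\to\C^m$ is a Bloch mapping if
$(1-|z|)\|F'(z)\|$ is bounded, and a little Bloch mapping if this
quantity tends to zero at $S$. See \cite{T}. Ullrich \cite{U} found a
Bloch function in the ball with no finite radial limit, while
Theorem~A, applied on each complex line through the origin, shows
that a single Bloch function is always bounded on many radii.

Slicing gives nothing for several functions at once, because on a
disc two Bloch functions need not be bounded on a common radius. The
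same difficulty appears for real variables. There Donaire, Llorente
and Nicolau \cite{DLN} proved that the difference quotients of a
Zygmund function in $\R^d$ are bounded in all directions at once on a
set of dimension at least $1$, and that this bound is optimal. Their
proof depends on the fact that the vector to be controlled is a
gradient. Lower estimates for the growth of Bloch functions and their
derivatives can be found in \cite{RU} and \cite{HXZ}.

In this paper we determine for which $n$ and $m$ every Bloch mapping
$F\colon B\to\C^m$ is bounded on some radius, and how small the set
of radii on which $F$ does not tend to infinity can be. We have not
seen these questions stated in print, and we know of no earlier
result on them for $2\le m\le n$. The first one has the following
answer.

\begin{thm}\label{teo1}
Let $n\ge2$.

(a) If $m\le n-1$, every Bloch mapping $F\colon B\to\C^m$ is bounded
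on some radius. If $F$ is a little Bloch mapping, each of its values
is also a radial limit.

(b) There is a little Bloch mapping $F\colon B\to\C^n$ which is
unbounded on every radius.
\end{thm}

Part (a) follows quickly from the maximum principle on the fibres of
$F$. Part (b) shows that the disc is the only ball in which Theorem~A
holds for equidimensional mappings. The example is a sum of
increments, each nearly orthogonal to the sum of the previous ones.
Such an increment has $n-1$ free components, which vanish on a
complex curve, and the minimum principle forbids an increase of $|F|$
on the whole boundary of that curve. We deform the curve so that a
piece of its boundary lies at the end of radii on which $F$ has
already been large, and we concentrate the loss on that piece.

The mapping in (b) must return to a bounded set along many radii.
Write
\[
E(F)=\Bigl\{\zeta\in S\colon\liminf_{t\to1}|F(t\zeta)|<\infty\Bigr\}.
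\]
From now on Hausdorff measures and dimensions refer to the
nonisotropic distance $d(\zeta,\eta)=|1-\langle\zeta,\eta\rangle|^{1/2}$,
for which $S$ has dimension $2n$.

\begin{thm}\label{teo2}
Let $1\le m\le n$ and let $F\colon B\to\C^m$ be a Bloch mapping. Then
for every nonempty open set $U\subset S$ one has
\[
\dim\,(E(F)\cap U)\ge 2n-m+1.
\]
\end{thm}

Neither the exponent nor the range of $m$ can be improved.

\begin{thm}\label{teo3}\

(a) If $2\le m\le n$, there is a little Bloch mapping
$F\colon B\to\C^m$ with $\dim E(F)=2n-m+1$.

(b) For every $n\ge1$ there is a little Bloch mapping
$F\colon B\to\C^{n+1}$ with $E(F)=\emptyset$.
\end{thm}

A common level set of $m-1$ functions may meet the sphere in a set of
dimension $2n-2(m-1)$, as it does for linear functions.
Theorem~\ref{teo2} says that each additional function costs one
dimension rather than two. Its proof rests on a mean value inequality
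for negative powers of $|F|$, which we derive from the weighted
integral formulas of Berndtsson and Andersson \cite{BA}, \cite{A}.
Steering a vector by a mean value property of lower dimension is a
technique of \cite{DLN}, and so is the use, in examples, of nearly
orthogonal increments whose squares are not summable. For holomorphic
mappings, orthogonal increments built from peak functions are due to
L{\o}w \cite{L} and Forstneri\v c \cite{F}; see also \cite{D}.
Theorem~\ref{teo3}(b) is a construction of that kind, included to
show that the hypothesis $m\le n$ is needed. We do not determine the
least possible dimension of the set of radii in
Theorem~\ref{teo1}(a).

Section 2 collects some estimates in the ball, and Sections 3, 4
and~5 contain the proofs of the three theorems. Unless another
dependence is indicated, $C$ and $c$ stand for positive constants
that depend only on $n$.

\section{Invariant estimates in the ball}

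Our reference for this section is \cite[Chapters 1, 2 and 5]{Ru}. Let
$\sigma$ be the normalized surface measure on $S$. For
$z,w\in\overline B$ put
\[
d(z,w)=|1-\langle z,w\rangle|^{1/2},\qquad h(z)=(1-|z|^2)^{1/2}.
\]
The function $d$ satisfies the triangle inequality on $\overline B$,
and both $|z-w|$ and $h(z)$ are at most $\sqrt2\,d(z,w)$. A ball of
radius $r\le1$ in $(S,d)$ has measure comparable to $r^{2n}$.

Let $\Phi_a$ be the involutive automorphism of $B$ exchanging $0$ and
$a$. If $a'=\Phi_a(z)$, then
\begin{equation}\label{aut}
d(a,a')=\frac{h(a)}{d(z,a)},\qquad h(a')=\frac{h(a)h(z)}{d(z,a)^2}.
\end{equation}
The hyperbolic distance $\beta$ is defined by
$\tanh\beta(a,b)=|\Phi_a(b)|$. We also use the invariant kernel
\[
\kappa(a,b)=\frac1{\cosh\beta(a,b)}=\frac{h(a)h(b)}{d(a,b)^2}.
\]

Let $|\gr F(a)|$ be the operator norm of $(F\circ\Phi_a)'(0)$ and let
$\|F\|_*=\sup_B|\gr F|$. By \cite{T}, $F$ is a Bloch mapping exactly
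when $\|F\|_*<\infty$, and a little Bloch mapping exactly when
$|\gr F|$ tends to zero at $S$. One has
$|F(a)-F(b)|\le\|F\|_*\beta(a,b)$ and, by Cauchy's estimate,
\begin{equation}\label{cauchy}
|\gr F(a)|\le C\sup\{|F(z)-F(a)|\colon\beta(a,z)\le1\}.
\end{equation}
If $v$ is a unit vector orthogonal to $z$, the formula for
$\Phi_z'(0)$ gives
\begin{equation}\label{tang}
|F'(z)v|\le\|F\|_*/h(z).
\end{equation}

\begin{lem}\label{lema1}
Let $K\ge1$, $a\in B$, $\zeta\in S$ and $0\le t<1$. If
$d(a,\zeta)\le Kh(a)$ and $h(a)/K\le h(t\zeta)\le h(a)$, then
$\beta(a,t\zeta)\le C(K)$.
\end{lem}

\begin{proof}
Since $d(\zeta,t\zeta)\le h(t\zeta)$, we have
$d(a,t\zeta)\le(K+1)h(a)$. Hence
$\kappa(a,t\zeta)\ge K^{-1}(K+1)^{-2}$.
\end{proof}

\begin{lem}\label{lema2}
Let $n<s<2n$, let $\{b_j\}$ be a nonempty family in $B$ with
$\sum h(b_j)^s<\infty$, and put $W(a)=\sum_j\kappa(a,b_j)^s$. Then
\begin{enumerate}[(a)]
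\item $|\log W(a)-\log W(a')|\le s\,\beta(a,a')$ for $a,a'\in B$;
\item $\displaystyle\int_SW(\Phi_a(\rho\zeta))\,d\sigma(\zeta)\le
C(s)(1-\rho^2)^{(2n-s)/2}\,W(a)$ for $a\in B$, $0<\rho<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\log\cosh$ has Lipschitz constant $1$. By
invariance it suffices to check (b) for $a=0$ and a single point $b$.
The integral is then
\[
(1-\rho^2)^{s/2}h(b)^s\int_S|1-\langle\zeta,\rho b\rangle|^{-s}\,d\sigma(\zeta),
\]
and the last factor is at most $C(s)(1-\rho^2)^{n-s}$ by
\cite[1.4.10]{Ru}.
\end{proof}

\section{Theorem~\ref{teo1}}

\begin{proof}[Proof of Theorem~\ref{teo1}(a)]
Fix $a_0\in B$. The analytic set $V=F^{-1}(F(a_0))$ has positive
dimension at each of its points. Given $a_k\in V$, apply the maximum
principle to $1-\langle z,a_k\rangle$ on $\Phi_{a_k}(V)$, which
contains the origin. We obtain $z\in\Phi_{a_k}(V)$ with $h(z)=1/2$
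and $d(z,a_k)\ge1$. By \eqref{aut}, the point
$a_{k+1}=\Phi_{a_k}(z)\in V$ satisfies
\[
d(a_k,a_{k+1})\le h(a_k),\qquad h(a_k)/4\le h(a_{k+1})\le h(a_k)/2.
\]
So $a_k$ tends to a point $\zeta\in S$ with
$d(a_k,\zeta)\le2h(a_k)$. By Lemma~\ref{lema1}, the radius ending at
$\zeta$ stays within bounded hyperbolic distance of the sequence
$\{a_k\}$, on which $F=F(a_0)$. Both assertions follow.
\end{proof}

For part (b) we work in an unbounded model of the ball. Put $q=n-1$
and $w\cdot w'=\sum w_jw_j'$. The height of a point
$z=(\tau,w)\in\C\times\C^q$ is
\[
\varrho(z)=\im\tau-|\im w|^2 .
\]
Let $\Omega=\{\varrho>0\}$, write $z+it$ for $(\tau+it,w)$, and put
$\|z\|=(|\tau|+|w|^2)^{1/2}$. The dilations
$D_\lambda(\tau,w)=(\lambda^2\tau,\lambda w)$ are automorphisms of
$\Omega$. So are the Heisenberg translations
\[
(\tau,w)\mapsto(\tau+t+2\im a\cdot w+i|\im a|^2,\;w+a),\qquad
t\in\R,\ a\in\C^q,
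\]
which preserve the height. Those with $t\in\Z$ and $a\in\Z[i]^q$ form
a discrete group $\Gamma$, and $\partial\Omega/\Gamma$ is compact.

Given a pole $e\in S$, take unitary coordinates $(z_1,z')$ with
$e=(1,0)$. The Cayley transform $\mathcal C\colon B\to\Omega$,
defined by
\[
w=\frac{\sqrt2\,z'}{1-z_1},\qquad
\tau=i\,\frac{1+z_1}{1-z_1}-\frac i2\,w\cdot w,
\]
is biholomorphic and extends to a homeomorphism of
$\overline B\setminus\{e\}$ onto $\overline\Omega$. If
$\zeta\in S\setminus\{e\}$ and $\mathcal Cz=\mathcal C\zeta+it$ with
$t>0$, a computation gives
\begin{equation}\label{vert}
d(z,\zeta)^2=\tfrac t2|1-z_1||1-\zeta_1|,\qquad h(z)^2=t|1-z_1|^2.
\end{equation}
We carry $|\gr f|$ and $\|f\|_*$ over to $\Omega$ by means of
$\mathcal C$. Let $\mathcal A$ be the class of bounded continuous
functions on $\overline\Omega$ which are holomorphic in $\Omega$ and
tend to zero uniformly as $\varrho\to\infty$. The next result is the
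heart of the construction.

\begin{prop}\label{propo1}
Let $n\ge2$ and $R\ge1$. There exist $u\in\mathcal A$,
$\varphi\in\mathcal A^{q}$ and numbers $t_0,\gamma>0$ such that
$\|u\|_*\le1/R$, $\|\varphi\|_*\le1/R$, and every $p\in\partial\Omega$
satisfies
\[
|\varphi(p+it_0)|>R\qquad\text{or}\qquad
|\varphi(p)|^2+\re u(p)\ge\gamma .
\]
\end{prop}

\begin{proof}
We use a parameter $0<\varepsilon<1/4$, to be fixed at the end.

\medskip
1. \textsl{A function which is large above one of its zeros.}

Let $P=n+2$, $e_1=(1,0,\dots,0)\in\C^q$ and
\[
b_1=-i\tau+\tfrac12(w-e_1)\cdot(w-e_1),\qquad
G=\frac{\log(\varepsilon+b_1)}{(1+b_1)^P}.
\]
Note that $\re b_1=\varrho+|w-e_1|^2/2$. Schwarz's lemma gives
$|\gr b|\le2\re b$ for any holomorphic $b$ with positive real part in
$\Omega$. Translating and dilating, one sees that
$|\gr w_1|=C\varrho^{1/2}\le C|b_1|^{1/2}$. Moreover
$|w_1|\le1+C|b_1|^{1/2}$ and
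$|\log(\varepsilon+b_1)|\le C+|\log|b_1||$. The product rule yields
\[
\|w_1G\|_*\le C,\qquad \sup_\Omega|w_1G|\le C\log(1/\varepsilon).
\]
Put $J=\lceil\log(1/\varepsilon)\rceil$, $t_j=4^{-j}\varepsilon$ for
$1\le j\le J$, and
\[
\psi_0(b)=1-\frac2J\sum_{j=1}^J\Bigl(\frac{t_j}{t_j+b}\Bigr)^P .
\]
For $\re b\ge0$ we have $|\psi_0(b)|\le3$ and $|b\psi_0'(b)|\le C/J$.
On the positive axis $\psi_0'>0$, with $\psi_0(0)=-1$ and
$\psi_0(\varepsilon)\ge1/2$. So $\psi_0$ has a simple zero
$\delta\in(0,\varepsilon)$. Define
\[
b_2=-i\tau+\delta\,w\cdot w,\qquad\psi=\psi_0\circ b_2,\qquad
H=w_1\psi\,G.
\]
Since $\re b_2\ge\varrho+\delta|w|^2$, we get $\|\psi\|_*\le C/J$, and
therefore
\begin{equation}\label{bump}
\|H\|_*\le C,\qquad|H(i\varepsilon,e_1)|\ge c\log(1/\varepsilon).
\end{equation}
The functions $\psi$ and $G$ are holomorphic in $\{\varrho>-t_J/2\}$,
where
\begin{equation}\label{decay}
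|\psi(z)-1|+|G(z)|\le C(\varepsilon)(1+\|z\|)^{-2n-3}.
\end{equation}
In $\Omega$, both $|H|$ and $|\gr H|$ are at most
$C(\varepsilon)(1+\|z\|)^{-2n-2}$.

Consider the arc $\alpha(v)=(i\delta(1-v^2),ve_1)$, $0\le v\le v_0$,
with $v_0$ slightly larger than $1$. It starts on the line $\{w=0\}$
and lies in $\{b_2=\delta\}$. Its height is $\delta(1-v^2)$, so it
crosses $\partial\Omega$ only at $(0,e_1)$. Along it
$0<\varepsilon+b_1<1$, and hence $G\ne0$.

\medskip
2. \textsl{A periodic mapping which vanishes on vertical lines.}

Jacobi's function $\vartheta(x)=\sum_{k\in\Z}e^{-\pi k^2+2\pi ikx}$
has period $1$ and satisfies
$\vartheta(x+i)=e^{\pi-2\pi ix}\vartheta(x)$. Its zeros are simple
and form the set $(1+i)/2+\Z[i]$. For $0\le j\le q$ put
\begin{equation}\label{theta}
\theta_j(w)=\prod_{k=1}^q\vartheta\Bigl(w_k+\frac j{4n}\Bigr)
\vartheta\Bigl(w_k-\frac j{4n}\Bigr),\qquad
f_j=e^{2\pi i\tau}\theta_j(w).
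\end{equation}
Each $f_j$ is $\Gamma$-invariant, so $|f_j|\le Ce^{-2\pi\varrho}$ and
$f_j\in\mathcal A$. The function $\theta_j$ vanishes exactly when
some coordinate of $w$ belongs to $Z_j=(1+i)/2\pm j/(4n)+\Z[i]$, and
the sets $Z_j$ are pairwise disjoint. Hence $f_0,\dots,f_q$ have no
common zero. At a common zero $w^0$ of $\theta_1,\dots,\theta_q$,
each of $Z_1,\dots,Z_q$ contains exactly one coordinate. These zeros
are nondegenerate, and finite in number modulo $\Z[i]^q$.

For one $w^0$ in each class, choose a permutation of the variables
$w_k$ followed by a Heisenberg translation, which takes the line
$\{w=0\}$ to $\{w=w^0\}$ and takes $w_1$ to the coordinate lying in
$Z_1$. Let $\mathcal G$ consist of these finitely many maps followed
by arbitrary elements of $\Gamma$. For $g\in\mathcal G$ we have
\begin{equation}\label{taylor}
|f_1(g(z))-c_gw_1|\le C\|z\|^2,\qquad z\in\overline\Omega,
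\end{equation}
where the numbers $c_g$ are nonzero and take finitely many values.

\medskip
3. \textsl{Inserting copies of $H$.}

For small $\lambda>0$ and $\eta\ge0$ write
$z_g=D_{1/\lambda}(g^{-1}z)$ and define
\[
\varphi_1(z)=f_1(z)\Bigl(1+\frac1\lambda\sum_{g\in\mathcal G}G(z_g)\Bigr)
\prod_{g\in\mathcal G}\psi(z_g)-\eta f_0(z),\qquad
\varphi_j=f_j\quad(2\le j\le q).
\]
The points $g(0)$ are uniformly separated in the Heisenberg group. So
the number of $g$ with $\|g^{-1}z\|\le r$ is at most $1$ when
$r\le c$, and at most $Cr^{2n}$ when $r\ge c$. Also
$\|g^{-1}z\|^2\ge\varrho(z)$. By \eqref{decay}, $\varphi$ is
holomorphic and $\Gamma$-invariant in
$\Omega'=\{\varrho>-\lambda^2t_J/2\}$, and the two factors following
$f_1$ tend to $1$ as $\varrho\to\infty$. Thus
$\varphi\in\mathcal A^q$.

At a given point, all the $g$ except one minimizing $\|g^{-1}z\|$
contribute a total of $O(\lambda^{2n+2})$ to the sums of $|\psi-1|$,
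$|G|$, $|H|$ and $|\gr H|$ at $z_g$. Using \eqref{decay} and
\eqref{taylor} for the remaining one, we find that
\[
\varphi_1(z)=f_1(z)+\sum_gc_gH(z_g)+O(\lambda+\eta)
\]
uniformly on $\overline\Omega$, with constants depending on
$\varepsilon$. Put $t_0=\lambda^2\varepsilon$ and
$p_g=gD_\lambda(0,e_1)$. By \eqref{cauchy} and \eqref{bump}, there
are $C_1,c_1>0$, independent of $\varepsilon$, such that
\begin{equation}\label{model}
\|\varphi\|_*\le C_1,\qquad|\varphi(p_g+it_0)|>c_1\log(1/\varepsilon)
\end{equation}
whenever $\lambda$ and $\eta$ are small enough. Fix such a $\lambda$.
Since $G\ne0$ on $\alpha$, we may also assume that on each arc
$gD_\lambda\alpha$ neither the sum in parentheses nor any of the
factors $\psi(z_{g'})$, $g'\ne g$, vanishes. Let
\[
O=\{p\in\partial\Omega\colon|\varphi(p+it_0)|>c_1\log(1/\varepsilon)\}.
\]
This set is open and invariant. For all small $\eta$ it contains a
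fixed neighbourhood of each $p_g$.

\medskip
4. \textsl{The zero set of $\varphi$.}

The quotient $\Omega'/\Gamma$ is a bundle of punctured discs over the
torus $A=\C^q/\Z[i]^q$, with fibre coordinate $\xi=e^{2\pi i\tau}$.
Fill in the punctures with a copy of $A$. On the resulting manifold
the function $e^{-4\pi\varrho}=|\xi|^2e^{4\pi|\im w|^2}$ is smooth
and plurisubharmonic, strictly so off $A$. By Grauert's theorem
\cite{G}, contracting $A$ to a point $o$ produces a Stein space $Y$.
It has at most one singular point, so it embeds as a closed analytic
subset of some $\C^N$ \cite{N1}. Compact sublevel sets of continuous
plurisubharmonic exhaustions of a Stein space are holomorphically
convex \cite{N2}. Hence $Y_0=\{\varrho\ge0\}\cup\{o\}$ is polynomially
convex. The mapping $\varphi$ is holomorphic on $Y$. Let $V$ be its
zero set.

On $A$ the quotient $\varphi/\xi$ equals
$(\theta_1-\eta\theta_0,\theta_2,\dots,\theta_q)$. For small $\eta$,
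the implicit function theorem shows that $V\setminus\{o\}$ is, near
$o$, a finite union of punctured discs, one for each class of zeros
$w^0$. We claim that if $\eta>0$ is small, each of these discs is
joined to a point of negative height by a path of regular
one dimensional points of $V$ which meets $\{\varrho=0\}$ only
in~$O$.

First let $\eta=0$, and let $g\in\mathcal G$ correspond to $w^0$.
Near the line $L=\{w=w^0\}$, the equations $f_2=\dots=f_q=0$ define,
transversally, the plane $\Sigma=g(\{w_2=\dots=w_q=0\})$. (If $q=1$,
$\Sigma$ is the whole space.) As $\lambda$ is small, this also holds
near the arc $gD_\lambda\alpha$. The factors following $f_1$ tend to
$1$ at $A$, so their zeros on $L$ are isolated. Go from $A$ along $L$,
within positive height and avoiding those zeros until the endpoint,
to the point $x_0=gD_\lambda\alpha(0)$. Then follow
$gD_\lambda\alpha$. Near this arc, in the coordinates $z_g$, the
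restriction of $\varphi_1$ to $\Sigma$ is $w_1(b_2-\delta)$ times a
function without zeros. So $\varphi/\xi$ has maximal rank at every
point of the path except $x_0$, and $\varphi_1/f_0$ has a
nondegenerate critical point on $\Sigma$ at $x_0$.

Now let $\eta>0$ be small. Away from $x_0$ the two parts of the path
persist by the implicit function theorem. By the holomorphic Morse
lemma, near $x_0$ the set $V$ is the smooth annulus $\{xy=\eta\}$ in
suitable coordinates on $\Sigma$, and this annulus joins the two
parts. The new path is close to the old one, so it meets
$\{\varrho=0\}$ only near $p_g$. This proves the claim. Fix such an
$\eta$.

\medskip
5. \textsl{The function $u$.}

Let $K\subset Y$ be the image of
$\{p\in\partial\Omega\setminus O\colon\varphi(p)=0\}$. It is compact,
and its polynomial hull $\widehat K$ lies in $V\cap Y_0$. We show
that $o\notin\widehat K$. Rossi's local maximum principle \cite{Rs}
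states that if $x\in\widehat K$ and $D$ is a bounded neighbourhood of
$x$ whose closure misses $K$, then $x$ lies in the hull of
$\widehat K\cap\partial D$. In particular $\widehat K\setminus K$ has
no isolated points.

Suppose that $x\in\widehat K\setminus K$ is a regular one dimensional
point of $V$. Near $x$ the set $V$ is a graph over a complex line, so
$D$ can be chosen with $V\cap\partial D$ the graph over a circle. A
proper closed subset of a circle is polynomially convex. Hence
$\widehat K$ contains all of $V\cap\partial D$, and with it a
neighbourhood of $x$ in $V$. So $\widehat K$ is open and closed in
the set of regular one dimensional points of $V\setminus K$. The
paths of Step 4 lie in this set and end outside $Y_0$. Therefore
$\widehat K$ misses all the punctured discs at $o$, and
$o\notin\widehat K$.

Take a polynomial $f$ with $f(o)=1$ and $|f|\le1/2$ on $K$. Then
$1-f$, regarded as a function on $\overline\Omega$, belongs to
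$\mathcal A$. Choose $\varepsilon$ so that
$c_1\log(1/\varepsilon)\ge C_1R^2$, and divide $\varphi$ by $C_1R$.
By \eqref{model}, $\|\varphi\|_*\le1/R$, and the first alternative
holds on $O$. On the compact set $(\partial\Omega\setminus O)/\Gamma$
we have $\re(1-f)\ge1/2$ wherever $\varphi=0$. So the second
alternative holds there, with some $\gamma>0$, when $u$ is a
sufficiently small positive multiple of $1-f$. We take this multiple
so small that $\|u\|_*\le1/R$.
\end{proof}

To place these functions in the ball with variable coefficients we
use a classical compactness property of Hankel operators; compare
\cite[Section 6.5]{Ru} and \cite{CG}. For $f\in\mathcal A$ write
$f^\mu=f\circ D_\mu\circ\mathcal C$.

\begin{lem}\label{lema3}
Let $f\in\mathcal A$ and let $\chi$ be a smooth function on $S$
vanishing near the pole. There are functions $H_\mu$, holomorphic in
$B$ and continuous on $\overline B$, such that
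\[
\sup_{0\le t\le1,\ \zeta\in S}|H_\mu(t\zeta)-\chi(\zeta)f^\mu(t\zeta)|
\to0\qquad\text{as }\mu\to\infty.
\]
Moreover $H_\mu\to0$ locally uniformly in $B$, and
$\limsup\|H_\mu\|_*\le C\|\chi\|_\infty\|f\|_*$.
\end{lem}

\begin{proof}
Let $H_\mu$ be the Cauchy integral of $\chi f^\mu$. For $t<1$ the
difference above is
\[
\int_S\frac{\chi(\omega)-\chi(\zeta)}{(1-t\langle\zeta,\omega\rangle)^n}
\,f^\mu(\omega)\,d\sigma(\omega).
\]
The kernels are bounded by $C(\chi)d(\zeta,\omega)^{1-2n}$, so they
are uniformly integrable and depend continuously in $L^1(\sigma)$ on
$(t,\zeta)\in[0,1]\times S$. Hence $H_\mu$ extends continuously to
$\overline B$, and the kernels form a compact subset of
$L^1(\sigma)$. The functions $f^\mu$ are uniformly bounded and tend
to zero locally uniformly in $B$. So their boundary values tend to
zero weak-$*$ in $L^\infty(\sigma)$, and the convergence is uniform
on compact subsets of $L^1(\sigma)$. This gives the first two
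assertions. The last one follows from \eqref{cauchy}, because the
oscillation of $\chi(z/|z|)$ on hyperbolic balls of radius $1$ tends
to zero at $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}(b)]
Let $F\colon\C^n\to\C^n$ be a polynomial mapping without zeros on
$S$, let $R\ge1$, and let $e\in S$ be a pole. We first describe one
move, which replaces $F$ by another such mapping $\widetilde F$.

Since $S\setminus\{e\}$ is contractible, it carries a smooth
orthonormal frame $\nu_1,\dots,\nu_q$ of $F(\zeta)^\perp$. Take
smooth functions $0\le\chi_1,\chi_2\le1$ vanishing near $e$, with
$\chi_2=1$ on the hemisphere opposite to $e$ and $\chi_1=1$ near the
support of $\chi_2$. Let $u,\varphi,t_0,\gamma$ be given by
Proposition~\ref{propo1}. By Lemma~\ref{lema3}, there are holomorphic
mappings $H_\mu$ such that, uniformly in $t$ and $\zeta$,
\begin{equation}\label{move}
H_\mu(t\zeta)=\frac{\chi_2(\zeta)F(\zeta)}{2(1+|F(\zeta)|^2)}\,u^\mu(t\zeta)
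+\chi_1(\zeta)\sum_j\nu_j(\zeta)\,\varphi_j^\mu(t\zeta)+o(1).
\end{equation}
Take $\mu$ large and let $\widetilde F$ be a polynomial mapping
uniformly close to $F+H_\mu$ on $\overline B$. The set
$\widetilde F(S)$ has measure zero, so after adding a small constant
we may assume that it omits the origin. Then
$\|\widetilde F-F\|_*\le C/R$, and $\widetilde F-F$ is as small as we
wish on any prescribed compact subset of $B$.

Say that $\zeta\in S$ is marked by this move if $\chi_2(\zeta)>0$ and
the first alternative of Proposition~\ref{propo1} holds at
$p=D_\mu\mathcal C\zeta$. In that case consider
$z=\mathcal C^{-1}(\mathcal C\zeta+it_0/\mu^2)$. For large $\mu$,
\eqref{vert} and the component of \eqref{move} orthogonal to
$F(z/|z|)$ give
\begin{equation}\label{witness}
d(z,\zeta)\le h(z),\qquad|\widetilde F(z)|>R-1.
\end{equation}
These points $z$ lie in a compact subset of $B$. Suppose now that
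$\zeta$ is not marked, and put
$\Theta=|F(\zeta)|^2/(1+|F(\zeta)|^2)$. Since
$\chi_1^2\ge\Theta\chi_2$, at the point $\zeta$ we have
\begin{equation}\label{gain}
|\widetilde F|^2\ge|F|^2+\Theta\chi_2\re u^\mu+\chi_1^2|\varphi^\mu|^2-o(1)
\ge|F|^2+\Theta\chi_2\gamma-o(1).
\end{equation}

Keep $R$ fixed and repeat the move, alternating the poles $e$ and
$-e$. Let $2a=\min_S|F|^2>0$ at the start, and make the sum of the
errors in \eqref{gain} smaller than $a$. As long as $\zeta$ remains
unmarked, $|F(\zeta)|^2$ stays above $a$, and apart from the errors
it gains at least $\gamma a/(1+a)$ in every two moves. So after a
number of moves independent of $\zeta$ we have $|F(\zeta)|>R$ at all
unmarked points. For these, \eqref{witness} holds with $z=t\zeta$ and
a fixed $t<1$. We call this finite sequence of moves stage $R$.

Starting from a nonzero constant $F_0$, carry out the stages
$R=1,2,\dots$ in turn. Let $F_k$ be the mapping obtained after $k$
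moves, and let $R_k$ be the stage of move $k$. Before move $k$ choose
a closed ball $K_k\subset B$ centred at the origin, of radius at
least $1-1/k$, containing the earlier balls and all the points $z$
already used in \eqref{witness}, and such that
$|\gr F_{k-1}|\le2^{-k}$ outside $K_k$. Require that
\begin{equation}\label{small}
|F_k-F_{k-1}|+|\gr(F_k-F_{k-1})|\le2^{-k}\quad\text{on }K_k .
\end{equation}
Then $F=\lim F_k$ is holomorphic in $B$, and
$|\gr F|\le2^{1-k}+C/R_k$ on $K_{k+1}\setminus K_k$. So $F$ is a
little Bloch mapping. For every $\zeta\in S$ and every $R$ there is
$z\in B$ with $d(z,\zeta)\le h(z)$ and $|F(z)|>R-2$. By
Lemma~\ref{lema1}, $|F(|z|\zeta)|>R-2-C\|F\|_*$.
\end{proof}

\section{Theorem~\ref{teo2}}

In this section $m\le n$ and $F\colon B\to\C^m$ satisfies
$\|F\|_*\le1$. For $T\ge1$ let $\rho_T=(1-e^{-2T})^{1/2}$. If
$|z|=\rho_T$, then $h(z)=e^{-T}$ and $T\le\beta(0,z)\le T+\log2$.

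When $m=1$, the negative powers of $|F|$ are subharmonic away from
the zeros of $F$. The following substitute loses a factor $e^{T}$ for
each additional component, and only a fixed power of the exponent.

\begin{prop}\label{propo2}
Let $T\ge1$, $\rho=\rho_T$, and suppose that $|F(z)|\ge1$ for
$|z|\le\rho$. If $g$ is holomorphic in $B$ with $g(0)=1$, then for
every integer $N\ge1$
\[
\int_S|g(\rho\zeta)|\Bigl(\frac{|F(0)|}{|F(\rho\zeta)|}\Bigr)^N
d\sigma(\zeta)\ge c\,(NTe^T)^{1-m}.
\]
\end{prop}

\begin{proof}
We follow the formalism of \cite{A}. Write $F(z)-F(0)=H(z)z$, where
$H(z)=\int_0^1F'(tz)\,dt$. Near $\{|z|\le\rho\}$ define
\[
\gamma_i=\frac{\overline{F_i}}{|F|^2},\qquad
Q=\sum_{i,j}\gamma_iH_{ij}\,dz_j,\qquad
w=\frac{\langle F(0),F\rangle}{|F|^2},\qquad
b=\sum_j\frac{\bar z_j\,dz_j}{|z|^2}.
\]
Since $\sum F_i\,\db\gamma_i=0$, the $m$ forms $\db\gamma_i$ are
linearly dependent at each point. As $H$ is holomorphic, it follows
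that $(\db Q)^m=0$.

Let $\iota$ be the contraction with $\sum z_j\,\partial/\partial z_j$.
Then $\mathcal D=\iota-\db$ is an antiderivation with
$\mathcal D^2=0$. From $\iota b=1$ we see that
$\omega=\sum_{k\ge0}b\wedge(\db b)^k$ satisfies $\mathcal D\omega=1$
off the origin. From $\iota Q=1-w$ we see that
$w+\db Q=1-\mathcal DQ$ is annihilated by $\mathcal D$. Hence, with
$N'=N+m-1$,
\[
\mathcal D\bigl((w+\db Q)^{N'}\wedge\omega\bigr)=(w+\db Q)^{N'}.
\]
Because $m\le n$, the right side has no term of bidegree $(n,n)$.
Therefore the $(n,n-1)$-form
\[
\Psi=g\sum_{k=0}^{m-1}\binom{N'}{k}w^{N'-k}\,(\db Q)^k\wedge b\wedge
(\db b)^{n-1-k}
\]
is closed in $0<|z|\le\rho$. The term $k=0$ is $gw^{N'}$ times the
Bochner--Martinelli form, and $g(0)=w(0)=1$. The other terms are
$O(|z|^{3-2n})$. Stokes' theorem gives
\begin{equation}\label{stokes}
\Bigl|\int_{|z|=\rho}\Psi\Bigr|=(2\pi)^n .
\end{equation}

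We estimate $\Psi$ at a point $z$ of this sphere, in unitary
coordinates in which $z=(\rho,0,\dots,0)$. There
$dz_1\wedge d\bar z_1$ vanishes on the tangent space. Since $\Psi$
contains every $dz_j$, only the derivatives
$\partial\gamma_i/\partial\bar z_j$ with $j\ge2$ contribute. By
\eqref{tang} and $|F|\ge1$, they are at most $Ce^T$. The first column
of $H(z)$ has length $|F(z)-F(0)|/\rho\le CT$. By \eqref{tang}, the
other columns have length at most $\int_0^1(1-t^2)^{-1/2}dt$.
Finally, $|w|\le v$, where $v=|F(0)|/|F(z)|\le1+2T$. So the density of
$\Psi$ on the sphere is at most
\[
C|g|\sum_{k=0}^{m-1}N^kv^NT^{m-1-k}(Te^T)^k\le C|g|\,v^N(NTe^T)^{m-1},
\]
and the result follows from \eqref{stokes}.
\end{proof}

Fix $s$ with $n<s<2n-m+1$, put $\epsilon=2n-m+1-s$, and fix
$J\ge2$ with $\epsilon J\ge3n$. Let $W$ be any function as in
Lemma~\ref{lema2}. A \emph{step of size $p\ge1$} from $a\in B$ is a
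passage to a point $a'=\Phi_a(z)$ with $|z|=\rho_{Jp}$. To such a
step we attach the numbers
\[
x=\log\frac{\sqrt2}{d(z,a)},\qquad
\Delta=\log\frac{W(a)}{W(a')}-2px .
\]
The first one measures how far the step turns back toward the origin.
We have $0\le x\le2Jp$ and, by \eqref{aut},
\begin{equation}\label{step}
d(a,a')\le h(a)e^x,\qquad h(a')=\tfrac12h(a)e^{-Jp+2x}.
\end{equation}
With $K=2nJ$, Lemma~\ref{lema2}(a) gives
\begin{equation}\label{Delta}
\Delta\le2p(K-x),\qquad|\Delta|\le C(s)p^2 .
\end{equation}

\begin{lem}\label{lema4}
There is $p(s)$ such that the following holds for all $a\in B$ and
all integers $p\ge p(s)$.
\begin{enumerate}[(a)]
\item Some step of size $p$ from $a$ has $\Delta\ge p$.
\item If $|F(\Phi_a(z))|\ge1$ for $|z|\le\rho_{Jp}$ and $N$ is an
integer with $1\le N\le e^{2p}$, then some step of size $p$ from $a$
has
\[
N\log\frac{|F(a')|}{|F(a)|}\le\Delta-p .
\]
\end{enumerate}
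\end{lem}

\begin{proof}
Let $T=Jp$ and $g(z)=(1-\langle z,a\rangle)^p$, so that
$|g(z)|=2^pe^{-2px}$. Average over the sphere $|z|=\rho_T$. By
Lemma~\ref{lema2}(b), the mean of $W(a')/W(a)$ is at most
$C(s)e^{-(m-1+\epsilon)T}$. In case (b), Proposition~\ref{propo2}
applied to $F\circ\Phi_a$ bounds the mean of
$|g|(|F(a)|/|F(a')|)^N$ from below. At some point the quotient of the
two functions is at least the quotient of their means. Taking
logarithms there,
\[
\Delta-N\log\frac{|F(a')|}{|F(a)|}\ge
\epsilon T-p\log2-(m-1)\log(NT)-C(s).
\]
If $p$ is so large that $T\le e^p$ and $C(s)\le p$, the right side is
at least $(\epsilon J-3m+1)p\ge p$. Part (a) is proved in the same
way, using only that the mean of $|g|$ is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
Let $Z\subset S$ have zero $s$-dimensional Hausdorff measure. It is
enough to find a point of $E(F)\cap U$ outside $Z$. This point will
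be the limit of a sequence of steps along which $F$ stays bounded and
a function $W$, built from a covering of $Z$, stays small.

\medskip
1. \textsl{Choice of the parameters.}

Let $\Lambda$ be a large number depending only on $n$ and $s$, and
put $p_*=\lfloor\log(\Lambda/2)\rfloor$. Next choose $a_0\in B$,
close to a point of $U$ as specified in Step~3. Then take
$M\ge|F(a_0)|$, large compared with $J\Lambda$. Finally cover $Z$ by
balls of $(S,d)$ with centres $\omega_j$ and radii $r_j\le h(a_0)$,
and put $b_j=(1-r_j^2)^{1/2}\omega_j$. Thus $h(b_j)=r_j$ and
$d(b_j,\omega_j)\le r_j$. By making $\sum r_j^s$ small we arrange
that $W=\sum\kappa(\cdot,b_j)^s$ satisfies
$0<W(a_0)\le e^{-10\Lambda}$.

Call a pair $(a,L)\in B\times\R$ \emph{admissible} if
\[
L\ge\Lambda/2\qquad\text{and}\qquad|F(a)|\le R(L):=3Me^{-\Lambda/L}.
\]
The pair $(a_0,L_0)$, with $L_0=10\Lambda$, is admissible.

\medskip
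2. \textsl{From one admissible pair to the next.}

We claim that if $(a,L)$ is admissible, there is a step from $a$, of
size $p\in[p_*,\log L+1]$, such that $(a',L')$ is admissible, where
$L'=L+\Delta$.

Suppose first that $|F(a)|\le M$. Apply Lemma~\ref{lema4}(a) with
$p=p_*$. Then $L'\ge L+p_*$ and $|F(a')|\le|F(a)|+2Jp_*$. On
$[\Lambda/2,11\Lambda]$ we have $R'\ge cM/\Lambda\ge2J$, which
settles the case $L\le10\Lambda$. If $L>10\Lambda$, then
$R(L')\ge2M\ge|F(a')|$.

Suppose now that $|F(a)|>M$. Admissibility forces
$L>\Lambda/\log3>0.9\Lambda$. Let $p=\lceil\log L\rceil$. By
\eqref{Delta}, any step of size at most $p$ has
$|\Delta|\le C(s)\log^2L\le L/3$, and hence $L'\ge\Lambda/2$.

If $|F(a')|<1$ for some $a'=\Phi_a(z)$ with $|z|\le\rho_{Jp}$, we
pass to this point. Since $\beta(a,a')\ge M-1$, the size of the step
lies between $p_*$ and $p$. The new pair is admissible because
$R(\Lambda/2)\ge1$.

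Otherwise apply Lemma~\ref{lema4}(b) with
$N=\lceil L^2/\Lambda\rceil$. We have
$|LL'-N\Lambda|\le L(|\Delta|+2)$, so for $\Lambda$ large
\[
\Bigl|\Delta-N\Bigl(\frac\Lambda L-\frac\Lambda{L'}\Bigr)\Bigr|
=|\Delta|\,\frac{|LL'-N\Lambda|}{LL'}
\le\frac{|\Delta|(|\Delta|+2)}{L'}\le1\le p .
\]
It follows that $\log|F(a')|+\Lambda/L'\le\log|F(a)|+\Lambda/L$, and
the claim is proved.

Iterating, we obtain admissible pairs $(a_k,L_k)$, joined by steps
with parameters $p_k$ and $x_k$. Since $x_k\ge0$,
\begin{equation}\label{inv}
|F(a_k)|\le3M,\qquad L_k\le-\log W(a_k).
\end{equation}

\medskip
3. \textsl{The limit point belongs to $E(F)\cap U$.}

Put $A_k=\sum_{j<k}p_j(2K-x_j)$. For $l\ge k$ write
$P=\sum_{j=k}^{l-1}p_j\ge l-k$. By \eqref{Delta},
\[
A_l-A_k\ge\tfrac12(L_l-L_k)+KP\ge-\tfrac12L_k+KP .
\]
Thus $A_l\to\infty$. The numbers $D_k=A_k-\min_{l\ge k}A_l$ satisfy
$0\le D_k\le L_k/2$, and $D_k=0$ for infinitely many $k$. The
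inequalities $A_l\ge A_k-D_k$ and $A_{l+1}\ge A_k-D_k$ yield
\[
\sum_{j=k}^{l-1}x_j\le\frac{D_k+2KP}{p_*},\qquad
x_l\le2K+\frac{D_k+2KP}{p_*}.
\]
We may assume that $p_*\ge6K$. Then \eqref{step} gives
\[
d(a_l,a_{l+1})\le h(a_k)\exp\Bigl(x_l+2\sum_{j=k}^{l-1}x_j-JP\Bigr)
\le h(a_k)\,e^{2K+3D_k/p_*}\,e^{-(l-k)} .
\]
So $h(a_k)\to0$, and $a_k$ converges to a point $\zeta\in S$ with
\begin{equation}\label{limit}
d(a_k,\zeta)\le2e^{2K+3D_k/p_*}\,h(a_k).
\end{equation}
Since $D_0\le5\Lambda$, we have $\zeta\in U$ if $a_0$ was chosen
close enough to a point of $U$. When $D_k=0$, Lemma~\ref{lema1} and
\eqref{inv} give $|F(|a_k|\zeta)|\le3M+C(s)$. Hence $\zeta\in E(F)$.

\medskip
4. \textsl{The limit point does not belong to $Z$.}

Suppose that $d(\zeta,\omega_j)\le r_j$ for some $j$. Choose $k$ with
$h(a_k)\ge r_j>h(a_{k+1})$. By \eqref{step} and \eqref{limit},
\[
r_j\ge\tfrac12h(a_k)e^{-Jp_k},\qquad
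d(a_k,b_j)\le C(s)\,e^{3L_k/(2p_*)}h(a_k).
\]
Using $W\ge\kappa(\cdot,b_j)^s$ and \eqref{inv}, we obtain
\[
L_k\le2n\Bigl(J(\log L_k+1)+\frac{3L_k}{p_*}+C(s)\Bigr).
\]
Since $L_k\ge\Lambda/2$, this is impossible when $\Lambda$ is large.
\end{proof}

\section{Theorem~\ref{teo3}}

The mapping in part (a) is a random series $\sum G_k$. The term $G_k$
lives at a scale $r_k$ and is orthogonal to the previous sum up to a
relative error $c_k=r_k/r_{k-1}$. It increases the norm except where
its $m-1$ free components have relative size at most about
$c_k^{1/2}$, and this happens with probability about $c_k^{m-1}$.

\begin{proof}[Proof of Theorem~\ref{teo3}(a)]\

\medskip
\noindent\textbf{1.} Put $\varepsilon_0=r_0=1$ and, for $k\ge1$,
\[
\varepsilon_k=k^{-1/8},\qquad c_k=\tfrac14k^{-1/4},\qquad
r_k=c_1\cdots c_k .
\]
Let $X_k$ be a maximal $r_k$-separated subset of $(S,d)$. For
$\eta\in X_k$ define
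\[
g_{k,\eta}(z)=\Bigl(\frac{r_k^2}{r_k^2+1-\langle z,\eta\rangle}\Bigr)^{n+2}.
\]
Let $F_0=0$. Given $F_{k-1}$, let $v_{k,\eta}$, $\eta\in X_k$, be
independent random vectors, with $v_{k,\eta}$ uniformly distributed
in the unit ball of the complex hyperplane
$F_{k-1}(\eta)^\perp\subset\C^m$. If $F_{k-1}(\eta)=0$ we use a fixed
hyperplane. Set
\[
G_k=\varepsilon_k\sum_{\eta\in X_k}v_{k,\eta}\,g_{k,\eta},\qquad
F_k=F_{k-1}+G_k .
\]

\medskip
\noindent\textbf{2.} The estimates of this paragraph hold for every
choice of the vectors. On $\overline B$ the quantity
$|r_k^2+1-\langle z,\eta\rangle|$ is comparable to
$(r_k+d(z,\eta))^2$. Writing $\eta=z+(\eta-z)$, we also see that
\[
|\langle z-z',\eta\rangle|\le3d(z,z')^2+2d(z,z')\,d(z,\eta).
\]
Hence $|g_{k,\eta}(z)|\le C(1+d(z,\eta)/r_k)^{-2n-4}$. If
$d(z,z')\le r_k$, then $|g_{k,\eta}(z)-g_{k,\eta}(z')|$ obeys the
same bound multiplied by $d(z,z')/r_k$. For $\rho\ge r_k$, at most
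$C(\rho/r_k)^{2n}$ points $\eta\in X_k$ satisfy $d(z,\eta)\le\rho$,
and always $d(z,\eta)\ge h(z)/\sqrt2$. Summing over $\eta$,
\begin{equation}\label{Gk}
|G_k(z)|\le C\varepsilon_k\min\Bigl(1,\frac{r_k}{h(z)}\Bigr),\qquad
|G_k(z)-G_k(z')|\le C\varepsilon_k\frac{d(z,z')}{r_k}.
\end{equation}
As $\varepsilon_k/r_k$ grows geometrically, the second estimate also
holds for $F_k$. The limit $F=\lim F_k$ is holomorphic in $B$. If
$r_{K+1}<h(a)\le r_K$ and $\beta(a,z)\le1$, then \eqref{aut} and
\eqref{Gk} give $|F(z)-F(a)|\le C\varepsilon_K$. By \eqref{cauchy},
$F$ is a little Bloch mapping. In the same way,
\begin{equation}\label{radial}
|F(t\zeta)-F_K(\zeta)|\le C\qquad\text{if }
\zeta\in S,\quad r_{K+1}<h(t\zeta)\le r_K .
\end{equation}
By orthogonality, for $\zeta\in S$,
\[
|\langle G_k(\zeta),F_{k-1}(\zeta)\rangle|\le\varepsilon_k\sum_\eta
|g_{k,\eta}(\zeta)|\,|F_{k-1}(\zeta)-F_{k-1}(\eta)|
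\le C\varepsilon_k^2c_k .
\]
Since $\varepsilon_k^2c_k=1/(4\sqrt k)$, we conclude that
\begin{equation}\label{pyth}
|F_K(\zeta)|^2\ge\sum_{k\le K}|G_k(\zeta)|^2-C\sqrt K .
\end{equation}

\medskip
\noindent\textbf{3.} For $K\ge3$, let $E_K$ be the set of
$\zeta\in S$ for which fewer than $K/\sqrt{\log K}$ of the indices
$k\le K$ satisfy
\[
|G_k(\zeta)|^2\ge\varepsilon_k^2c_k\log K .
\]
If $\zeta\notin E_K$, then \eqref{pyth} gives
$|F_K(\zeta)|^2\ge\frac14\sqrt{K\log K}-C\sqrt K$. By \eqref{radial},
each point of $E(F)$ therefore belongs to infinitely many of the sets
$E_K$.

Let $\zeta\in E_K$ and choose $\omega\in X_{K+1}$ with
$d(\zeta,\omega)\le r_{K+1}$. By \eqref{Gk},
$|G_k(\zeta)-G_k(\omega)|\le C\varepsilon_kc_k$ for $k\le K$. So
there is a set $I\subset\{1,\dots,K\}$, omitting at most
$K/\sqrt{\log K}$ indices, such that
\begin{equation}\label{bad}
|G_k(\omega)|^2\le C\varepsilon_k^2c_k\log K\qquad\text{for all }k\in I.
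\end{equation}
Let $N_K$ be the number of points $\omega\in X_{K+1}$ for which such
a set $I$ exists. Then $E_K$ is covered by $N_K$ balls of radius
$r_{K+1}$.

\medskip
\noindent\textbf{4.} Fix $\omega$ and $k$. Some $\eta\in X_k$ has
$|g_{k,\eta}(\omega)|\ge2^{-n-2}$. Conditionally on the earlier
generations and on the other vectors of generation $k$, the
inequality in \eqref{bad} confines $v_{k,\eta}$ to a ball of radius
$C(c_k\log K)^{1/2}$ in a space of real dimension $2m-2$. Its
conditional probability is thus at most $(Cc_k\log K)^{m-1}$.
Multiplying over $k\in I$ and summing over $I$ and $\omega$,
\[
\mathbb E\,N_K\le Cr_{K+1}^{-2n}\,2^K
\Bigl((C\log K)^K\,r_K\,c_K^{-K/\sqrt{\log K}}\Bigr)^{m-1}.
\]
Since $\log(1/r_K)\sim\frac14K\log K$, the right side equals
$r_{K+1}^{-(2n-m+1)-o(1)}$. Hence, almost surely,
$\sum_KN_Kr_{K+1}^s<\infty$ for every $s>2n-m+1$. This shows that
$\dim E(F)\le2n-m+1$, and Theorem~\ref{teo2} gives equality.
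\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo3}(b)]
The $n$ functions $f_0,\dots,f_q$ of \eqref{theta} have no common
zero. (When $n=1$ the product is empty and $f_0=e^{2\pi i\tau}$.) By
periodicity, $\varphi=(f_0,\dots,f_q)/R$ satisfies
$|\varphi|^2\ge\gamma$ on $\partial\Omega$ for some
$\gamma=\gamma(R)>0$, and $\|\varphi\|_*\le C/R$.

Repeat the proof of Theorem~\ref{teo1}(b) in $\C^{n+1}$, with this
$\varphi$, with $u=0$, and with a frame of $n$ vectors. Now
\eqref{gain} holds at every point of $S$, so no point needs to be
marked, and $\min_S|F_k|\to\infty$ along the ends of the stages. In
\eqref{move}, the main term is orthogonal to $F(\zeta)$, and it is
negligible unless $t$ is close to $1$, in which case $F(t\zeta)$ is
close to $F(\zeta)$. So in addition to \eqref{small} we can require
that
\[
|F_k|\ge|F_{k-1}|-2^{-k}\quad\text{on }\overline B .
\]
The limit $F$ is a little Bloch mapping, and $|F|\ge|F_k|-1$ in $B$
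for every $k$. Consequently $|F(z)|\to\infty$ as $|z|\to1$.
\end{proof}

\begin{thebibliography}{DLN}

\bibitem[A]{A} M.~Andersson, \emph{Integral representation with
weights I}, Math. Ann. \textbf{326} (2003), 1--18.

\bibitem[BA]{BA} B.~Berndtsson and M.~Andersson,
\emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst.
Fourier \textbf{32} (1982), 91--110.

\bibitem[CG]{CG} B.~J.~Cole and T.~W.~Gamelin, \emph{Tight uniform
algebras and algebras of analytic functions}, J. Funct. Anal.
\textbf{46} (1982), 158--220.

\bibitem[DLN]{DLN} J.~J.~Donaire, J.~G.~Llorente and A.~Nicolau,
\emph{Differentiability of functions in the Zygmund class},
arXiv:1012.3545.

\bibitem[D]{D} A.~Dor, \emph{Proper holomorphic maps between balls in
one co-dimension}, Ark. Mat. \textbf{28} (1990), 49--100.

\bibitem[F]{F} F.~Forstneri\v c, \emph{Embedding strictly
pseudoconvex domains into balls}, Trans. Amer. Math. Soc.
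\textbf{295} (1986), 347--368.

\bibitem[G]{G} H.~Grauert, \emph{\"Uber Modifikationen und
exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962),
331--368.

\bibitem[HXZ]{HXZ} B.~Hu, J.~Xiao and X.~Zhou, \emph{On the growth of
Bloch functions}, arXiv:2607.23399.

\bibitem[L]{L} E.~L{\o}w, \emph{Embeddings and proper holomorphic
maps of strictly pseudoconvex domains into polydiscs and balls},
Math. Z. \textbf{190} (1985), 401--410.

\bibitem[Ma]{Ma} N.~G.~Makarov, \emph{On the radial behavior of Bloch
functions}, Soviet Math. Dokl. \textbf{40} (1990), 505--508.

\bibitem[N1]{N1} R.~Narasimhan, \emph{Imbedding of holomorphically
complete complex spaces}, Amer. J. Math. \textbf{82} (1960),
917--934.

\bibitem[N2]{N2} R.~Narasimhan, \emph{The Levi problem for complex
spaces II}, Math. Ann. \textbf{146} (1962), 195--216.

\bibitem[RU]{RU} W.~Ramey and D.~Ullrich, \emph{Bounded mean
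oscillation of Bloch pull-backs}, Math. Ann. \textbf{291} (1991),
591--606.

\bibitem[Ro]{Ro} S.~Rohde, \emph{The boundary behavior of Bloch
functions}, J. London Math. Soc. \textbf{48} (1993), 488--499.

\bibitem[Rs]{Rs} H.~Rossi, \emph{The local maximum modulus
principle}, Ann. of Math. \textbf{72} (1960), 1--11.

\bibitem[Ru]{Ru} W.~Rudin, \emph{Function Theory in the Unit Ball of
$\C^n$}, Springer, 1980.

\bibitem[T]{T} R.~M.~Timoney, \emph{Bloch functions in several
complex variables I}, Bull. London Math. Soc. \textbf{12} (1980),
241--267.

\bibitem[U]{U} D.~Ullrich, \emph{A Bloch function in the ball with no
radial limits}, Bull. London Math. Soc. \textbf{20} (1988), 337--341.

\end{thebibliography}

\end{document}
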